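# Thick Morphisms as the Homotopy Morphisms of Poisson and Beilinson–Drinfeld Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronov's thick morphisms were invented as a way of producing $L_\infty$-morphisms between homotopy Poisson algebras. We prove that they account for all homotopy morphisms of Poisson algebras. Classical thick morphisms, composed by sums over bipartite trees, form a symmetric monoidal $\infty$-category equivalent to that of shifted Poisson algebras. Quantum thick morphisms, composed by sums over bipartite graphs, form one equivalent to that of complete Beilinson–Drinfeld algebras. It follows that for $n\ge2$ every morphism of $E_n$-algebras in characteristic zero is described by one generating function solving a Hamilton–Jacobi equation, and that Sullivan's minimal models extend to $E_n$-algebras. We also prove the corresponding theorem for local morphisms on smooth supermanifolds.

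## Introduction

Th. Voronov introduced thick, or microformal, morphisms in [23, 24] to solve a construction problem. The functions on a homotopy Poisson manifold form an $L_\infty$-algebra, but pullbacks by ordinary maps are linear and give only strict morphisms. A thick morphism replaces the map by a generating function $S(x,q)$. Its pullback is nonlinear, and is an $L_\infty$-morphism whenever $S$ solves a Hamilton–Jacobi equation. Quantum thick morphisms play the same role for Batalin–Vilkovisky operators. Swerdlow [21] made both theories explicit, by expanding pullbacks and compositions over bipartite trees in the classical case and over connected bipartite graphs in the quantum case.

This leaves open how much the construction reaches. Homotopical algebra has its own morphisms of Poisson algebras, obtained by inverting quasi-isomorphisms. They preserve the product, as well as the bracket, only up to a hierarchy of homotopies, and they involve far more data than one generating function. Is a thick morphism a special device, or is it the general morphism?

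We show that it is the general morphism. Let $\mathbf{Thick}$ be the simplicial category whose objects are homotopy Poisson structures on free commutative algebras with triangular differential, and whose morphisms are Poisson thick morphisms. Theorem 1.4 gives equivalences of symmetric monoidal $\infty$-categories
$$\mathbf{Thick}^{\rm classical}\simeq \mathrm{Alg}_{P_s}\quad(s\in\mathbb Z),\qquad\qquad \mathbf{Thick}^{\rm quantum}\simeq \mathrm{Alg}^{\rm complete}_{BD_0}.$$
Here $P_s$ is the operad of Poisson algebras with bracket of degree $1-s$, and $BD_0$ is the Beilinson–Drinfeld operad, which governs quantum observables in [7]. So the graph expansions of [21] are strictly associative formulae for composition in these $\infty$-categories. We deduce that thick quasi-isomorphisms have thick homotopy inverses, and that connected $E_n$-algebras with $n\ge2$ are classified by Hamiltonians on minimal Sullivan algebras up to invertible thick morphisms. On smooth supermanifolds, Theorem 2.2 shows that the space of Poisson thick morphisms over a given map is weakly equivalent to the space of all local operadic homotopy morphisms over it.

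The closest earlier results concern objects, or one map at a time. Melani [16] proved that homotopy $P_s$-structures on a commutative dg algebra are the same as Maurer–Cartan polyvector fields; see also Pridham [18]. Melani and Safronov [17] identified Poisson structures on a fixed map with coisotropic structures on its graph. Our theorem describes the whole category, including composition and tensor products, and also its quantization.

The algebraic form of thick morphisms used below is not new. Classically it is Voronov's notion of a nonlinear homomorphism [24], studied by Khudaverdian [13] and used by Bandiera, Chen, Stiénon and Xu [2]. In the quantum case it is the notion of morphism of Kravchenko's commutative $BV_\infty$-algebras [14] due to Cieliebak and Latschev [6], J.-S. Park, and Bandiera [1]. Bandiera points out that these structures are not homotopy algebras in the operadic sense, so the general theory does not apply to them. To our knowledge their categories have not been identified with the operadic ones before. Our use of Harrison cohomology in section 2 follows an idea of Tamarkin [22].

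**Outline of the Paper.** Section 1.1 puts classical and quantum thick morphisms in a common form. A low order calculation in section 1.2 motivates the main theorem, which is stated in section 1.3 and proved in sections 1.4 and 1.5. Section 1.6 applies it to $E_n$-algebras. Section 2 treats smooth supermanifolds. We end with the classical limit and two examples.

## 1. The Homotopy Theory of Thick Morphisms

### 1.1 Preliminaries on Thick Morphisms

Let $k$ be a field of characteristic zero. Complexes are cohomologically $\mathbb Z$-graded, and algebras are unital and graded commutative. We treat two cases together.

- In the **classical case**, $R=k$, $\hbar=0$, and $s$ is any integer.
- In the **quantum case**, $R=k[[\hbar]]$ and $s=0$. Modules are degreewise of the form $\bar M[[\hbar]]$, and tensor products and free algebras are completed.

A bar denotes reduction modulo $\hbar$. A chain map is a quasi-isomorphism if and only if its reduction is one. Our $\hbar$ is the $\hbar/i$ of [21].

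A *formal map* $F:A\dashrightarrow B$ of degree $e$ is a sequence of $R$-linear maps $F_r:S^r(A[s])\to B[s]$ of degree $e$, for $r\geq1$. We write $F(g)=\sum_r F_r(g,\dots,g)/r!$, with derivatives $F'(g)$ and $F''(g)$. Signs are suppressed in the usual way: arguments have coefficients in an auxiliary graded algebra, $g$ is nilpotent of total degree $s$, and $a,b$ have total degree $0$.

**The Product Law.** A *thick morphism* between algebras is a formal map of degree $0$ with $F'(g)[1]=1$ and
$$F'(g)[ab]=F'(g)[a]\,F'(g)[b]+\hbar F''(g)[a,b].\tag{1}$$

**The Leibniz Law.** A *derived Poisson algebra* is an algebra $A$ with a formal map $X:A\dashrightarrow A$ of degree $1$ satisfying
$$X'(g)[ab]=X'(g)[a]\,b+a\,X'(g)[b]+\hbar X''(g)[a,b]\tag{2}$$
and the master equation $X'(g)[X(g)]=0$. Its differential is $d=X_1$.

**The Morphism Equation.** The *defect* of a thick morphism $F:A\dashrightarrow B$ is
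$$E(g)=F'(g)[X_A(g)]-X_B(F(g)).\tag{3}$$
We call $F$ *Poisson* if $E=0$, and a *quasi-isomorphism* if in addition $F_1$ is one.

In the quantum case these laws say that $e^{F(g)/\hbar}=F_1(e^{g/\hbar})$, that $X(g)=\hbar e^{-g/\hbar}d(e^{g/\hbar})$, and that $F_1d=dF_1$. Thus $F_1$ is Voronov's quantum pullback and $d$ is a BV operator.

A derived Poisson algebra is *strict* if $X(g)=dg+\frac12\{g,g\}$. Then $\{\,,\}$ is a Poisson bracket of degree $1-s$, $d$ is a square-zero derivation of the bracket, and
$$d(ab)=(da)b+a(db)+\hbar\{a,b\}.$$
So strict algebras are dg $P_s$-algebras in the classical case and $BD_0$-algebras in the quantum case. A *strict morphism* is a Poisson thick morphism with $F_r=0$ for $r\geq2$.

The first lemma recovers generating functions.

**Lemma 1.1.** *Let $A=S_R(V)$ be free and let $B$ be any algebra. The restriction $F\mapsto S=F|_V$ is a bijection from thick morphisms $A\dashrightarrow B$ to formal maps $V\dashrightarrow B$ of degree $0$. Likewise, $X\mapsto H=X|_V$ is a bijection from solutions of (2) to formal maps $V\dashrightarrow A$ of degree $1$.*

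*Proof.* The values of $F_r$ with an argument equal to $1$ are prescribed. For monomials $a_i$ of positive length, equation (1) determines $F_r(a_1,\dots,a_r)$ from $S$, by induction on $\sum_i(\operatorname{length}a_i-1)$. This proves injectivity.

In the classical case, existence is Voronov's construction. Regard elements of $A$ as functions of a $B$-valued point $y$, and extend $S$ multilinearly over $B$. Solve $y=S'(q)$, $q=\partial g/\partial y$ by iteration, and put $F(g)=g(y)+S(q)-\langle q,y\rangle$. This expression is stationary in $y$ and $q$, so $F'(g)[a]=a(y)$, which proves (1). For $g\in V$ we have $q=g$ and $F(g)=S(g)$.

In the quantum case, take monomials $a_1,\dots,a_r$. A partition $\pi$ of the set of all their letters defines a bipartite graph, with a white vertex for each $a_i$, a black vertex for each block, and an edge for each letter. Let $b(\pi)$ be its number of loops, and put
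$$F_r(a_1,\dots,a_r)=\sum_{\pi\ \rm connected}\pm\,\hbar^{b(\pi)}\prod_{\beta\in\pi}S_{|\beta|}(\beta),\tag{4}$$
with Koszul signs. This is the expansion of [21], with black leaves allowed. Split a white vertex $ab$ into two vertices $a$ and $b$. Either the graph falls into two components, or it stays connected and loses one loop. These alternatives give the two terms of (1). If all the $a_i$ lie in $V$, only the partition with one block is connected, so $F|_V=S$.

For the last statement, adjoin $\varepsilon$ of degree $-1$. Equation (2) says exactly that $\mathrm{id}+\varepsilon X:A\dashrightarrow A[\varepsilon]$ is thick. ∎

We call $S$ the *generating function* and $H$ the *Hamiltonian*.

**Lemma 1.2.** *Composites of thick morphisms are thick. Suppose that $X_A$ and $X_B$ satisfy (2) and that $F$ is thick. Then $F+\varepsilon E$ is thick. In particular, if $A=S_R(V)$ and $E|_V=0$, then $E=0$.*

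*Proof.* Applying (1) twice gives
$$(G\circ F)'[ab]=G'[F'a]\,G'[F'b]+\hbar\big(G''[F'a,F'b]+G'[F''[a,b]]\big),$$
and the bracketed term is $(G\circ F)''[a,b]$. Next, $F+\varepsilon E=(\mathrm{id}-\varepsilon X_B)\circ F\circ(\mathrm{id}+\varepsilon X_A)$. The last claim follows from Lemma 1.1. ∎

In the classical case, with $B$ free on coordinates $x$, the condition $E|_V=0$ is Voronov's Hamilton–Jacobi equation
$$H_A(\partial S/\partial q,\,q)=H_B(x,\,\partial S/\partial x).$$

### 1.2 Low Order Calculation

To see why generating functions should appear in homotopical algebra, take $s=0$ and $A=R[y]$, with $y$ of degree $0$ and $X=0$. As a strict algebra, $A$ is not free. In the free algebra on a generator $w_1$, the bracket $\{w_1,w_1\}$ is nonzero, so a resolution of $A$ needs a second generator $w_2$ of degree $0$ to kill it. This creates a cocycle $\{w_1,w_2\}$, which needs a third:
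$$dw_2=-\{w_1,w_1\},\qquad dw_3=-3\{w_1,w_2\},\qquad\dots$$
The images of the $w_r$ in a strict algebra $B$ therefore form a series $S(q)=\sum S_rq^r/r!$ with $dS+\frac12\{S,S\}=0$. This is the morphism equation.

In the quantum case $w_1^2$ is not closed, but $w_1^2+\hbar w_2$ is. The latter is formula (4) for $F_1(y^2)$, and the correction is the one-loop graph.

### 1.3 The Microformal Category

Let $\Omega_n$ be the algebra of polynomial forms on the $n$-simplex. If $B$ is a derived Poisson algebra then so is $B\otimes\Omega_n$, with the de Rham differential added to $X_1$. Let $\mathrm{Thick}(A,B)$ be the simplicial set of Poisson thick morphisms $A\dashrightarrow B\otimes\Omega_\bullet$. These compose by $\Omega_n$-linear extension. For strict algebras, let $\mathrm{Str}(A,B)$ be the simplicial subset of strict morphisms.

**Definition 1.3.** A *cell object* is a derived Poisson algebra $A=S_R(V)$ for which $\bar V$ has a well-ordered basis such that, modulo $\hbar$, each $dv$ is a polynomial in smaller basis vectors. We write $\mathbf{Thick}$ for the simplicial category of cell objects.

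The condition involves only the commutative dg algebra $\bar A$. It holds for polynomial algebras with zero differential, for Sullivan algebras, and for Koszul–Tate resolutions.

Tensor products in $\mathbf{Thick}$ are defined by adding Hamiltonians and adding generating functions. For $g_i\in A_i$ we then have
$$(F^{1}\otimes F^{2})(g_1+g_2)=F^{1}(g_1)+F^{2}(g_2).$$
Indeed, the classical fixed point system decouples, and a connected graph contributing to (4) lies in one factor. The same identity holds for $X$. By Lemmas 1.1 and 1.2, it shows that the tensor product respects the master equation, the morphism equation and composition. On strict algebras it is the usual tensor product.

In the classical case, let $\mathrm{Alg}$ be the $\infty$-category of dg $P_s$-algebras with quasi-isomorphisms inverted. In the quantum case, start with the corresponding $\infty$-category of all $BD_0$-algebras over $k[\hbar]$. Let $\mathrm{Alg}$ be its full subcategory of derived $\hbar$-complete algebras, with the completed tensor product.

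**Theorem 1.4.** *In both cases, regarding strict algebras as derived Poisson algebras induces an equivalence of symmetric monoidal $\infty$-categories*
$$\mathrm{Alg}\ \xrightarrow{\ \simeq\ }\ \mathbf{Thick}.$$
*In particular, for strict cell objects $A$ and $B$, the derived mapping space from $A$ to $B$ is $\mathrm{Thick}(A,B)$. Every morphism between them in the homotopy category is represented by a Poisson thick morphism, uniquely up to homotopy.*

The proof has two parts. We first solve the morphism equation one coefficient at a time, and then extend the resolution of section 1.2 to all cell objects.

### 1.4 Solving the Morphism Equation

For a complex $N$ and a cocycle $c\in N^{m+1}$, put
$$\mathrm{Sol}(N,c)=\{y\in(N\otimes\Omega_\bullet)^m : dy=c\}.$$

**Lemma 1.5.**

*(a) If $f:N\to N'$ is a quasi-isomorphism and $c'=fc+db$, then $y\mapsto fy+b$ is a weak equivalence $\mathrm{Sol}(N,c)\to\mathrm{Sol}(N',c')$. If $c$ is any cocycle of $N\otimes\Omega_n$, a solution of $dy=c$ over a horn extends to the simplex.*

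*(b) Let $T_\alpha\to T'_\alpha$ be a map of well-ordered towers of Kan fibrations, starting at a point and continuous at limit ordinals. Suppose that, over each vertex of each $T_\alpha$, the map between the fibres of the next stage is a weak equivalence. Then the map of limits is a weak equivalence.*

*Proof.* These facts are standard; compare [3]. The set $\mathrm{Sol}(N,c)$ is empty if $[c]\ne0$. Otherwise it is a translate of the simplicial group of $m$-cocycles, which has $\pi_i=H^{m-i}(N)$. Restriction of forms to a horn is surjective with acyclic kernel, which gives the extension property. Part (b) follows by transfinite induction, since limits of such towers are homotopy limits. ∎

We will use the *multiset order* on finite multisets in a well-ordered set: compare the multiplicities of the largest element at which they differ. This is a well-order, and replacing an element by finitely many smaller ones decreases it.

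Let $A=S_R(V)$ be a cell object, and put $W=S^{\geq1}(V[s])[-s]$. Order the basis monomials $w$ of $W$ first by length and then by the multiset order. Order the pairs $\alpha=(p,w)$ lexicographically, where $p\geq0$ in the quantum case and $p=0$ in the classical case. For a formal map $S:V\dashrightarrow B$, let $S^\alpha\in\bar B$ be the coefficient of $\hbar^p$ in $S(w)$.

**Lemma 1.6.** *Let $F:A\dashrightarrow B$ be a thick morphism to a derived Poisson algebra, with generating function $S$ and defect $E$. Write $d$ for the differential of $\bar B$.*

*(a) $E^\alpha=c_\alpha-dS^\alpha$, where $c_\alpha$ depends only on the $S^\beta$ with $\beta<\alpha$.*

*(b) If $E^\beta=0$ for all $\beta<\alpha$, then $dc_\alpha=0$.*

*(c) Let $G:B\dashrightarrow B'$ be a Poisson thick morphism. The generating function of $G\circ F$ has $\alpha$-coefficient $\bar G_1S^\alpha+b_\alpha$, where $b_\alpha$ depends only on earlier coefficients. If $E^\beta=0$ for all $\beta<\alpha$, the defect of $G\circ F$ has $\alpha$-coefficient $\bar G_1E^\alpha$.*

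*Proof.* Let $g\in V$ and $\alpha=(p,w)$.

(a) The $\alpha$-coefficient of $X_B(S(g))$ is $dS^\alpha$ plus terms involving shorter monomials or lower powers of $\hbar$.

We claim that the $\alpha$-coefficient of $F'(g)[X_A(g)]$ involves only earlier coefficients of $S$. By (4), the $\hbar^p$-coefficients of $S$ enter it only through the classical expression $\bar H(S'(g),g)$. The components $\bar H_i$ with $i\geq2$ evaluate $S$ on monomials shorter than $w$. The component $\bar H_1$ evaluates $S$ on shorter monomials, or on $w$ with a letter $v$ replaced by a letter occurring in $dv$. All of these precede $w$.

(b) Differentiating (3) along $X_A$ and using the two master equations gives
$$E'(g)[X_A(g)]=\pm X_B'(F(g))[E(g)].$$
The $\alpha$-coefficient of the right side is $\pm dE^\alpha=\pm dc_\alpha$. By Lemma 1.2, the left side is, up to sign, the $\varepsilon$-linear part of $F'(g)[X_A(g)]$ for the generating function $S+\varepsilon E|_V$. Its $\alpha$-coefficient vanishes by the claim in (a).

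(c) The generating function of $G\circ F$ is $G(S(g))$, and its defect is $G'(F(g))[E(g)]$. Take $\alpha$-coefficients. ∎

**Proposition 1.7.** *If $A$ is a cell object, then $\mathrm{Thick}(A,B)$ is a Kan complex, and every thick quasi-isomorphism $G:B\dashrightarrow B'$ induces a weak equivalence $\mathrm{Thick}(A,B)\to\mathrm{Thick}(A,B')$. In particular, a thick quasi-isomorphism between cell objects has a thick homotopy inverse.*

*Proof.* Let $T_\alpha(B)$ be the simplicial set of families $(S^\beta)_{\beta<\alpha}$ in $\bar B\otimes\Omega_\bullet$ with $E^\beta=0$ for all $\beta<\alpha$. By Lemmas 1.1 and 1.2, the limit of this tower is $\mathrm{Thick}(A,B)$.

By Lemmas 1.6(a,b) and 1.5(a), the map $T_{\alpha+1}\to T_\alpha$ is a Kan fibration with fibres $\mathrm{Sol}(\bar B,c_\alpha)$. By Lemma 1.6(c), $G$ induces a map of towers. On fibres it is $y\mapsto\bar G_1y+b_\alpha$, and the new cocycle is $\bar G_1c_\alpha+db_\alpha$. Now apply Lemma 1.5. The last statement follows from the Yoneda lemma. ∎

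### 1.5 Strictifying a Cell Object

The free graded $P_s$-algebra on a module $W$ is $S_R(L(W))$, where $L$ is the free Lie algebra with bracket of degree $1-s$.

**Lemma 1.8.** *Suppose that a strict algebra is free, as a graded $P_s$-algebra, on a well-ordered set of generators. Suppose also that, modulo $\hbar$, each $dw$ lies in the $P_s$-subalgebra generated by smaller generators. Then it is a cell object.*

*Proof.* Choose a basis of $L(W)$ consisting of Lie monomials. Order it by the multiset of generators occurring, breaking ties arbitrarily. Modulo $\hbar$, the differential of a Lie monomial is a polynomial in Lie monomials with smaller multisets. ∎

**Proposition 1.9.** *For every cell object $A$ there are a strict cell object $UA$ and a thick quasi-isomorphism $u:A\dashrightarrow UA$ such that composition with $u$ is an isomorphism*
$$\mathrm{Str}(UA,B)\cong\mathrm{Thick}(A,B)$$
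*for every strict algebra $B$.*

*Proof.* Let $UA=S_R(L(W))$, with $W$ as in section 1.4. Let $u$ be the thick morphism with the tautological generating function $S(w)=w$. Define $d$ on $W$ by
$$d\,u(g)=u'(g)[X_A(g)]-\tfrac12\{u(g),u(g)\},\qquad g\in V.\tag{5}$$
Extend it as $d=D+\hbar\partial$. Here $D$ is the derivation of the product and the bracket with the values (5). In the quantum case, $\partial$ is the Chevalley–Eilenberg operator on $S_R(L(W))$. Then $d$ is a derivation of the bracket, and $X_U(h)=dh+\frac12\{h,h\}$ satisfies (2).

*The square of $d$.* By (5) and Lemma 1.2, $u'[X_A]=X_U\circ u$ holds on all of $A$. Differentiating along $X_A$ gives
$$X_U'(u)[X_U(u)]=u'\big[X_A'[X_A]\big]=0.$$
By the Jacobi identity the left side is $\pm d^2u(g)$, so $d^2$ vanishes on $W$. As $d^2$ is a derivation of both operations, it is zero. Thus $UA$ is strict and $u$ is Poisson. By Lemma 1.6(a) and Lemma 1.8, $UA$ is a cell object.

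*The universal property.* A map $f:UA\to B$ of graded $P_s$-algebras is freely determined by $f|_W$, which is the generating function of $f\circ u$. The commutator $fd-df$ is a derivation of both operations along $f$, so it vanishes if and only if it vanishes on $W$. By (5) and Lemma 1.2, this says exactly that $f\circ u$ is Poisson. The same argument applies to $B\otimes\Omega_n$.

*The map $u_1$ is a quasi-isomorphism.* We work modulo $\hbar$. Give a generator $w$ of length $r$ the weight $r-1$, the bracket weight $1$, and the product weight $0$. Then $u_1$ identifies $\bar A$ with the part of weight zero.

For $w$ of length $r$, the contribution of $H_i$ to $dw$ has weight $r-i$, and the bracket term in (5) has weight $r-1$. So $d$ does not increase weight. Its weight-preserving part is $d_1+d_2$, where $d_1$ comes from $H_1$ and $d_2$ from the bracket term. It suffices to show that $d_1+d_2$ is acyclic in positive weight.

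Filter by the multiset of letters from $\bar V$. The operator $d_2$ preserves this multiset, while $d_1$ replaces a letter by finitely many smaller ones. An exhaustive well-ordered filtration with acyclic quotients has acyclic union, so it suffices to treat $d_2$.

Now $(L(\bar W),d_2)$ is, up to shift, the Lie cobar construction of the cofree cocommutative coalgebra $S^{\geq1}(\bar V[s])$. This is Quillen's resolution of the abelian Lie algebra $\bar V$, so its cohomology is $\bar V$ [19, Appendix B]. The cohomology of $(S(L(\bar W)),d_2)$ is therefore $S(\bar V)$, which lies in weight zero. ∎

*Proof of Theorem 1.4.* We use Hinich's model structure on algebras over a dg operad over a ring containing $\mathbb Q$, here $k$ or $k[\hbar]$ [11, §4], [12, §1.4]. Call an algebra *semifree* if it is built by successively adjoining free generators. Semifree algebras are cofibrant, and semifree resolutions exist functorially. With the mapping spaces $\mathrm{Hom}(C,C'\otimes\Omega_\bullet)$, semifree algebras form a simplicial category presenting the localization at quasi-isomorphisms.

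Thus $\mathrm{Alg}$ is presented by the simplicial category $\mathcal S$ of derived complete semifree algebras. For $C\in\mathcal S$, the completion $C\to\hat C$ is a quasi-isomorphism, and $\hat C$ is a cell object by Lemma 1.8. (In the classical case $\hat C=C$.) This defines a simplicial functor $\mathcal S\to\mathbf{Thick}$.

*Full faithfulness.* On mapping spaces the functor is the composite
$$\mathrm{Hom}(C,C'\otimes\Omega_\bullet)\to\mathrm{Str}(\hat C,\hat C')\to\mathrm{Thick}(\hat C,\hat C').$$
For any strict $B$, the completed tensor product $B\otimes\Omega_\bullet$ is a Reedy fibrant resolution of $B$. Hence $\mathrm{Str}(\hat C,B)=\mathrm{Hom}(C,B\otimes\Omega_\bullet)$ is the derived mapping space. In particular the first arrow is a weak equivalence.

By Proposition 1.9, the second arrow is precomposition with the strict morphism $\epsilon:U\hat C\to\hat C$ determined by $\epsilon\circ u=\mathrm{id}$. This is a quasi-isomorphism, since $u$ is one. The functor $\mathrm{Str}(\hat C,-)$ takes $\epsilon$ to a weak equivalence, so there is a strict $\sigma$ with $\epsilon\sigma\simeq\mathrm{id}$. The functor $\mathrm{Str}(U\hat C,-)\cong\mathrm{Thick}(\hat C,-)$ also takes $\epsilon$ to a weak equivalence, by Proposition 1.7. So $\epsilon\sigma\epsilon\simeq\epsilon$ implies $\sigma\epsilon\simeq\mathrm{id}$. Thus $\epsilon$ is a strict homotopy equivalence, and the second arrow is a weak equivalence.

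*Essential surjectivity.* Given a cell object $A$, choose a semifree resolution $C\to UA$. Then $C\in\mathcal S$, and $A\dashrightarrow UA\leftarrow\hat C$ are quasi-isomorphisms of cell objects. They are homotopy equivalences by Proposition 1.7.

*Tensor products.* Let $\mathcal D$ be the ordinary category of strict cell objects and strict morphisms. It is closed under tensor products, which preserve quasi-isomorphisms. Functorial semifree resolution followed by completion identifies its localization with $\mathrm{Alg}$, as a symmetric monoidal $\infty$-category. The inclusion $\mathcal D\to\mathbf{Thick}$ is symmetric monoidal, and it inverts quasi-isomorphisms by Proposition 1.7. The induced symmetric monoidal functor $\mathrm{Alg}\to\mathbf{Thick}$ agrees on semifree algebras with the equivalence just constructed. ∎

The proof shows that the inverse equivalence sends $A$ to $UA$.

### 1.6 Minimal Models and $E_n$-Algebras

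This section concerns the classical case. For $n\geq2$, the operad of rational chains on the unital little $n$-discs operad is quasi-isomorphic to $P_n$ [9, 10]. Fixing such a formality isomorphism, we obtain the following from Theorem 1.4.

**Corollary 1.10.** *For $n\geq2$, the $\infty$-category of $E_n$-algebras over $k$ is equivalent to $\mathbf{Thick}$ with $s=n$.*

Call an algebra *connected* if $H^0=k$ and $H^i=0$ for $i<0$. Call a classical cell object *minimal* if its underlying commutative dg algebra is a minimal Sullivan algebra.

**Corollary 1.11.** *Equivalence classes of connected $P_s$-algebras, and hence of connected $E_s$-algebras for $s\geq2$, are in bijection with minimal cell objects up to invertible Poisson thick morphisms.*

*Proof.* Let $B$ be a connected $P_s$-algebra. Choose a minimal Sullivan model $i:A\to B$ of its commutative dg algebra; the construction in [8, §§12, 14] uses only that the cohomology is connected. We extend $X_1=d$ and $F_1=i$ by induction on $r\geq 2$, in the usual manner of homotopy transfer (compare [2, 16]).

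Suppose that $J=X'[X]$ and the defect $E$ vanish in arities below $r$. Then $J_r$ and $E_r$ are multiderivations, with values in $A$ and $B$ respectively. Write $\partial$ for the differential on multiderivations. Differentiating $J$ and $E$ along $X$ gives $\partial J_r=0$ and $\partial E_r=\pm iJ_r$. So $(J_r,E_r)$ is a cocycle in the cone of
$$i_*:\mathrm{Der}^r(A,A)\to\mathrm{Der}^r(A,B).$$
This cone is acyclic, because the symmetric powers of the shifted module of differentials of $A$ are semifree. Changing $H_r$ and $S_r$ alters $(J_r,E_r)$ by an arbitrary coboundary, so we can make it zero. In the limit we obtain a thick quasi-isomorphism $A\dashrightarrow B$, and hence a strict quasi-isomorphism $UA\to B$.

If two minimal objects represent equivalent algebras, Theorem 1.4 provides a thick quasi-isomorphism $F$ between them. The map $F_1$ is a quasi-isomorphism of minimal Sullivan algebras, so it is an isomorphism [8, §14]. Hence $F$ is invertible as a formal map. The derivative of its inverse is again an algebra homomorphism, so the inverse is thick, and it is Poisson by (3). ∎

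## 2. Thick Morphisms of Smooth Supermanifolds

Algebras of smooth functions are not free, so Theorem 1.4 does not apply to them. Here we compare thick morphisms directly with the explicit homotopy morphisms of operad theory. In this section $k$ is $\mathbb R$ or $\mathbb C$, and gradings are taken modulo $2$.

### 2.1 Preliminaries on Homotopy Morphisms

Let $M_1,M_2$ be supermanifolds. Put $A=C^\infty(M_2)$ and $B=C^\infty(M_1)$, with $\hbar$ adjoined in the quantum case. Give them derived Poisson structures whose coefficients are polydifferential operators. These are Voronov's homotopy Schouten structures ($s$ even), homotopy Poisson structures ($s$ odd), and BV structures (quantum case).

Fix a smooth map $\varphi:M_1\to M_2$ such that $\varphi^*:\bar A\to\bar B$ commutes with the differentials. An operator is *polydifferential along $\varphi$* if it is locally a finite sum of terms $b\,\varphi^*(\partial^{I_1}a_1)\cdots\varphi^*(\partial^{I_m}a_m)$.

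Let $\mathrm{Thick}_\varphi(A,B)$ be the simplicial set of Poisson thick morphisms with $\bar F_1=\varphi^*$ whose coefficients are such operators, tensored with $\Omega_\bullet$. Its vertices are exactly the pullbacks by Voronov's Poisson thick morphisms over $\varphi$ with $S(x,0)=0$. Indeed, a polydifferential operator is determined by its values on polynomials in local coordinates, so Lemma 1.1 determines $F$ from $S(x,q)=F(q_iy^i)$. Conversely, Voronov's pullbacks satisfy (1), and the expansions of [21] show that they are polydifferential. In the classical case this is a form of Khudaverdian's theorem [13].

We now recall homotopy morphisms; see [15, 22], and [5, Proposition 3.26] for the Koszul dual of $BD_0$. Let $\mathcal H=\mathrm{Lie}^c(A[1])[-1]$ be the Harrison complex, spanned by *words* $a_1|\cdots|a_m$ modulo shuffles. Put
$$C(A)=S^{\geq1}(\mathcal H[s]).$$
This is the cofree coalgebra over the Koszul dual cooperad. Its coproduct $\Delta$ distributes the words between two factors. Its cobracket $\delta$ cuts one word between the two factors and distributes the others. Its differential is
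$$D=D_m+D_X+\hbar D_{\rm cut}.$$
Here $D_m$ multiplies adjacent letters, $D_X$ is the coderivation generated by the $X_r$, and $D_{\rm cut}$ cuts a word in two.

Define the *excess* to be the number of letters minus the number of words. Then $D_X$ and $\Delta$ preserve the excess, while $D_m$, $D_{\rm cut}$ and $\delta$ lower it by one. The projection of $D^2$ to $A$ is the master equation in excess $0$, the Leibniz law (2) in excess $1$, and associativity on a single word of length three. It has no other components, so $D^2=0$.

A *homotopy morphism* is a morphism of dg coalgebras $C(A)\to C(B)$. Equivalently, it is an even map $f:C(A)\to B[s]$ with
$$f\circ D=\tfrac12\,m\circ(f\otimes f)\circ\delta+\sum_{r\geq1}\frac1{r!}\,X_{B,r}\circ f^{\otimes r}\circ\Delta^{(r-1)},\tag{6}$$
where $m$ is the product of $B$. Let $f^{p,r}$ be the coefficient of $\hbar^p$ in the restriction of $f$ to products of $r$ words.

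**Definition 2.1.** A homotopy morphism is *local over $\varphi$* if $f^{0,1}$ is the strict map $\varphi^*$, and each $f^{p,r}$ is polydifferential along $\varphi$ and vanishes in all sufficiently large excesses. Tensoring the components with $\Omega_\bullet$, and keeping $f^{0,1}$ fixed, gives a simplicial set $\mathrm{Hom}_\varphi(A,B)$.

**Theorem 2.2.** *In both the classical and quantum cases, extension by zero in positive excess is a weak equivalence*
$$\mathrm{Thick}_\varphi(A,B)\ \xrightarrow{\ \simeq\ }\ \mathrm{Hom}_\varphi(A,B).$$
*In particular, every local homotopy morphism is homotopic to the pullback by a Poisson thick morphism, uniquely up to homotopy.*

### 2.2 Removing the Long Words

Call $f$ *short* if it vanishes in positive excess. A short map is just a formal map $F:A\dashrightarrow B$.

**Lemma 2.3.** *The short local homotopy morphisms over $\varphi$ are exactly the elements of $\mathrm{Thick}_\varphi(A,B)$.*

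*Proof.* For short $f$, equation (6) is empty in excess at least $2$. In excess $0$, evaluating on $e^g-1$ gives $F'[X_A]=X_B\circ F$. In excess $1$, the terms containing $X_A$ or $X_B$ vanish, and we evaluate the others on $(a|b)e^g$. The operators $D_m$, $\hbar D_{\rm cut}$ and $\delta$ give the three terms of
$$F'(g)[ab]-\hbar F''(g)[a,b]=F'(g)[a]\,F'(g)[b].$$
Since $g$ is even in $A[s]$, the signs are those for $g=0$. There they are fixed by the relation $d(ab)=(da)b+a(db)+\hbar\{a,b\}$ and by the multiplicativity of strict morphisms.

Finally, write $F'(g)[1]=1+\eta(g)$. Then $\eta+\eta^2+\hbar\eta'(g)[1]=0$, and $\eta$ vanishes at $\hbar=g=0$. A nonzero term of lowest order, first in $\hbar$ and then in $g$, could not cancel. So $\eta=0$. ∎

Let $K^{r,e}$ be the space of polydifferential operators along $\varphi$ from the part of $C(\bar A)$ with $r$ words and excess $e$ to $\bar B[s]$. The sum $K^r=\bigoplus_eK^{r,e}$ has a differential $d_K=d_H+d_0$. Here $d_H$ is the Harrison differential applied to each word, which raises $e$ by one, and $d_0$ is induced by the differentials of $\bar A$ and $\bar B$. The kernel of $d_H$ on $K^{r,0}$ is the space $\mathrm{Der}^r$ of symmetric multiderivations along $\varphi$.

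**Lemma 2.4.** *The differential $d_H$ has no cohomology in positive excess, and $\mathrm{Der}^r\to(K^r,d_K)$ is a quasi-isomorphism.*

*Proof.* The map $d_H$ is $C^\infty(M_1)$-linear, so a partition of unity reduces the first claim to coordinate charts. Let $N$ be the span of the coordinate vector fields on $M_2$. Over the functions on $M_1$, the polydifferential Hochschild complex along $\varphi$ is obtained by extension of scalars from the cobar complex of the symmetric coalgebra $S(N)$. The latter has cohomology $\Lambda N$. The Harrison complex is its first Eulerian summand, and has cohomology $N$, in excess $0$. Up to shift, $(K^r,d_H)$ is the $r$-th graded symmetric power of the Harrison complex, so the Künneth formula proves the first claim.

It follows that $d_H$ is exact on $K^r/\mathrm{Der}^r$. A $d_K$-cocycle in this quotient has a component of highest excess, which is $d_H$-closed and hence $d_H$-exact. Subtracting a coboundary lowers the highest excess. After finitely many steps the cocycle is zero. ∎

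*Proof of Theorem 2.2.* Order the pairs $\alpha=(p,r)$ lexicographically. The $(0,1)$-component of (6) holds because $\varphi^*$ is a map of dg algebras. For $\alpha>(0,1)$, the $\alpha$-component has the form
$$d_Kf^\alpha=c_\alpha,\tag{7}$$
where $c_\alpha$ depends only on earlier components. To see this, note that $D_{\rm cut}$ and the $\hbar$-corrections to $X_A$ and $X_B$ involve lower values of $p$, while brackets of arity at least $2$ involve fewer words. The term with $\delta$ pairs $f^\alpha$ only with $f^{0,1}=\varphi^*$, and this supplies the end terms of the Harrison differential. Only finitely many earlier components occur, so $c_\alpha\in K^r$.

Let $\tilde f:C(A)\to C(B)$ be the coalgebra map determined by $f$. Then $\tilde fD-D\tilde f$ is a coderivation along $\tilde f$ which anticommutes with the differentials. If the earlier components of (6) hold, the $\alpha$-component of this identity is $d_Kc_\alpha=0$.

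Let $I_\alpha$ be the simplicial set of solutions of the equations preceding $\alpha$, and let $T_\alpha\subset I_\alpha$ consist of the short solutions. The limits of these towers are $\mathrm{Hom}_\varphi(A,B)$ and, by Lemma 2.3, $\mathrm{Thick}_\varphi(A,B)$. By Lemma 1.5(a), $I_{\alpha+1}\to I_\alpha$ is a Kan fibration with fibres $\mathrm{Sol}(K^r,c_\alpha)$.

Take an $n$-simplex of $T_\alpha$. As the earlier components are short, $c_\alpha=c^0+c^1$ has components only in excess $0$ and $1$. Since it is closed, $d_Hc^1=0$. By Lemma 2.4 there is $y\in K^{r,0}\otimes\Omega_n$ with $d_Hy=c^1$. Then $c=c_\alpha-d_Ky$ is closed and of excess $0$, so it lies in $\mathrm{Der}^r\otimes\Omega_n$.

The solutions of (7) are the elements $y+z$ with $z\in K^r\otimes\Omega_n$ and $d_Kz=c$. Such a solution is short exactly when $z\in\mathrm{Der}^r\otimes\Omega_n$. Hence $T_{\alpha+1}\to T_\alpha$ is also a Kan fibration, and over a vertex the map of fibres is
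$$\mathrm{Sol}(\mathrm{Der}^r,c)\to\mathrm{Sol}(K^r,c).$$
This is a weak equivalence by Lemmas 2.4 and 1.5(a). Lemma 1.5(b) completes the proof. ∎

**Remark 2.5.** The bound on the excess in Definition 2.1 is needed for Lemma 2.4. Take $A=\Lambda\mathfrak{sl}_2^*$ with the Chevalley–Eilenberg differential, and $B=k$. Then $\mathrm{Der}^1$ is three-dimensional with zero differential. The unrestricted Harrison complex, however, depends only on the quasi-isomorphism type of $A$, and has one-dimensional cohomology. In Theorem 1.4 no bound is needed, because of the triangularity condition.

## Discussion and Example Calculation

### The Classical Limit

The equivalence of Theorem 1.4 commutes with reduction modulo $\hbar$, which on the microformal side discards the graphs with loops. For quantum cell objects, $\mathrm{Thick}(\bar A,\bar B)$ is a stage of the tower in Proposition 1.7. Hence
$$\mathrm{Thick}(A,B)\to\mathrm{Thick}(\bar A,\bar B)$$
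is a Kan fibration. It follows that a classical Poisson thick morphism with generating function $S$ has a quantization $S+O(\hbar)$ if and only if the morphism of $P_0$-algebras it represents lifts, up to homotopy, to the given $BD_0$-algebras. In particular, quantizability depends only on the homotopy class of $S$.

### The Constant Term

We have assumed that generating functions and Hamiltonians vanish at $q=0$, because operadic morphisms and structures have no constant term. Voronov also allows a term $S_0(x)$, which is simply added to the pullback. Whenever the twisted structure $X_B(S_0+\,\cdot\,)$ is defined, the morphism equation says that $X_B(S_0)=0$ and that the rest of $S$ is Poisson for the twisted structure. Our results then apply to that remainder.

### Example Calculation

**Example.** Take $A=k[y][[\hbar]]$ and $B=k[x][[\hbar]]$ in degree $0$, with $X=0$. An $n$-simplex of $\mathrm{Thick}(A,B)$ has closed $0$-forms as coefficients, so it is constant. By Theorem 1.4, the derived space of $BD_0$-morphisms from $A$ to $B$ is therefore discrete, and its points are the generating functions $S\in q\,k[x][[q,\hbar]]$. Algebra homomorphisms give only those linear in $q$. The morphism $S=xq+\frac t2q^2$ has $F_1=\exp(\frac{\hbar t}{2}\partial^2)$, and
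$$F\big(\tfrac a2y^2\big)=\frac{a\,x^2}{2(1-ta)}-\frac\hbar2\log(1-ta).$$
The first term is the sum over trees, and the second is the sum over one-loop graphs.

**Example.** Let $\mathfrak g$ be a finite-dimensional nilpotent Lie algebra, so that its Chevalley–Eilenberg algebra $\Lambda\mathfrak g^*$ is minimal. Take $s=2$. For degree reasons, a Hamiltonian extending the differential and a generating function have only the components
$$H_2\in\mathfrak g^*\otimes\Lambda^2\mathfrak g,\quad H_3\in\Lambda^3\mathfrak g,\qquad S_1\in\mathfrak g^*\otimes\mathfrak g,\quad S_2\in\Lambda^2\mathfrak g.$$
The master equation gives the axioms of a quasi-Lie bialgebra, and the morphisms with $S_1=\mathrm{id}$ are Drinfeld twists. So Corollary 1.11 classifies the $E_2$-algebras with this minimal model by quasi-Lie bialgebra structures on $\mathfrak g$, up to twists and automorphisms. This agrees with Safronov's description of $1$-shifted Poisson structures on classifying stacks [20]; see [4] for the general framework.

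For instance, let $\mathfrak g$ have basis $e_1,\dots,e_4$ with nonzero brackets $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. Twisting the zero structure by $S_2=e_2\wedge e_3$ gives $H_3=0$ and the nonzero cobracket $e_1\mapsto\pm e_2\wedge e_4$. The two resulting dg Gerstenhaber algebras are equivalent, but no ordinary isomorphism relates them, since only one has zero bracket. Thick morphisms therefore cannot be replaced by ordinary maps in Corollary 1.11.
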